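# MV-algebras with an internal state: incompleteness, decidability, and a complete calculus for nested probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logic SFP(Ł,Ł) of Flaminio and Montagna extends Łukasiewicz logic by a probability operator that may be nested. Its algebras are the MV-algebras with an internal state. Its completeness for real-valued probability models has been an open problem. We show that it is incomplete, and that no finite set of sound axioms and rules in its language is complete. We characterize its theorems by finite families of Dutch books and deduce that it is decidable. We then add one connective and obtain a finite, algebraizable calculus that is complete. Finally, we show that real-valued validity is $\forall\mathbb R$-complete.

## 1. Introduction

The logic FP(Ł,Ł) of Flaminio and Godo [FG] reasons about probabilities of Łukasiewicz events, but forbids nesting of the probability operator $P$. Flaminio and Montagna [FM1] removed this restriction. Their logic SFP(Ł,Ł), which we call SFP, is algebraizable. Its equivalent semantics is the variety of MV-algebras with an internal state, or *SMV-algebras*.

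In the intended models, formulas are $[0,1]$-valued random variables and $P$ is expectation. A formula is *valid* if it always has value 1. The *standard completeness problem* asks whether SFP proves every valid formula. Equivalently, it asks whether the real-valued SMV-algebras generate the whole variety. Flaminio and Ugolini [FU, §7] list this problem as open. They also ask how far their results on FP(Ł,Ł), which include a reduction to de Finetti coherence and decidability, extend to SFP.

**Previous results.** The known completeness theorems concern the unnested logic or a special subvariety.

- Flaminio [F] proved standard completeness of FP(Ł,Ł), and [FU] extends this to finite sets of premises.
- Lapenta, Napolitano and Spada [LNS] proved FP(Ł,Ł) complete for two-sorted algebras.
- Dvurečenskij, Kowalski and Montagna [DKM] described the subdirectly irreducible SMV-algebras. They also showed that one real-valued algebra generates the subvariety in which the state is an endomorphism.

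For the full language, Flaminio and Montagna [FM2] compared the algebraic and real-valued semantics and gave PSPACE upper bounds for the latter. To my knowledge, neither the decidability of SFP nor the finite axiomatizability of the valid formulas had been settled.

**New results.**

**Theorem A.** *The formula $P(p\odot Pq)\to P(q\wedge Pp)$ is valid but not provable in SFP.*

This formula has $P$-depth two, which is the least possible (Corollary 4.3). No finite repair exists within the language.

**Theorem B.** *No finite set of sound axiom schemes and sound finitary rules in the language of SFP derives all valid formulas, or even all those with two variables and depth two. The variety generated by the real-valued SMV-algebras is not finitely based.*

The real-valued semantics therefore cannot decide provability. We find an exact substitute. A formula is valid when each potential counterexample admits a Dutch book. It is provable when *finitely many* integer Dutch books suffice for all potential counterexamples (Theorem 4.2). We show that this condition is decidable.

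**Theorem C.** *Derivability from finitely many premises in SFP is decidable. Hence the equational and quasi-equational theories of SMV-algebras are decidable.*

The obstruction in Theorem B disappears if we add a connective $\varphi*\psi$, read as "the probability of $\varphi$ times $\psi$".

**Theorem D.** *SFP extended by eight axioms and one rule for $*$ is algebraizable. It is sound and complete for real-valued consequence from finitely many premises, in the whole extended language.*

Let $\exists\mathbb R$ be the class of problems reducible in polynomial time to the existential theory of the reals, and let $\forall\mathbb R$ be the class of their complements.

**Theorem E.** *Validity is $\forall\mathbb R$-complete, with or without $*$. Every set of valid formulas containing the theorems of SFP is $\forall\mathbb R$-hard, already at depth two.*

Such hardness is known for probability languages that express multiplicative notions [IIMM]. In SFP every propositional connective is piecewise linear, and the hardness comes from nesting.

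## 2. Preliminaries

### The logic and its algebras

Formulas are built from variables using $\bot,\neg,\oplus,P$. We put $\varphi\to\psi=\neg\varphi\oplus\psi$ and $\varphi\ominus\psi=\neg(\varphi\to\psi)$. The connectives $\top,\odot,\wedge,\vee,\leftrightarrow$ are defined as usual [CDM]. On $[0,1]$,
$$\neg a=1-a,\quad a\oplus b=\min(1,a+b),\quad a\odot b=\max(0,a+b-1),\quad a\ominus b=\max(0,a-b).$$

SFP has the Łukasiewicz axioms, modus ponens, necessitation (from $\varphi$ infer $P\varphi$), and the following axioms:

- (S1) $P\top\leftrightarrow\top$
- (S2) $P\neg\varphi\leftrightarrow\neg P\varphi$
- (S3) $P(\varphi\oplus\psi)\leftrightarrow P\varphi\oplus P(\psi\ominus(\varphi\odot\psi))$
- (S4) $P(P\varphi\oplus P\psi)\leftrightarrow P\varphi\oplus P\psi$

We write $\vdash$ for derivability. A finite set of premises is replaced by its conjunction $\gamma$.

An SMV-algebra is an MV-algebra $A$ with an operation $\sigma$ satisfying the four corresponding equations. By [FM1], $\gamma\vdash\varphi$ if and only if $\gamma=1$ implies $\varphi=1$ in every SMV-algebra. Moreover, $\sigma$ is additive, and $\sigma(A)$ is a subalgebra fixed pointwise by $\sigma$.

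By Mundici's equivalence [CDM], $A$ is the unit interval $[0,1]_G$ of an abelian lattice-ordered group ($\ell$-group) $G$ with strong unit $1$. Every positive element of $G$ is a sum of elements of $A$. Every additive map from $A$ to an abelian group extends uniquely to $G$ (see [DP]). Thus $\sigma$ extends to a positive group homomorphism
$$E:G\to K,\qquad E|_K=\mathrm{id},$$
where $K$ is the $\ell$-subgroup with unit interval $\sigma(A)$.

We use the following standard transfer principle.

**(T)** Let $F$ be an ordered field. All totally ordered $F$-vector spaces with a constant $1>0$ are elementarily equivalent [vdD, Ch. 1]. Consider a universal implication from finitely many weak inequalities to one weak inequality, all between vector-lattice terms with the constant 1. If it holds in $F$, then it holds in every $F$-vector lattice whose elements are bounded by scalar multiples of 1. Indeed, such a lattice is a subdirect product of totally ordered ones. Likewise, such implications between $\ell$-group terms pass from $\mathbb R$ to all $\ell$-groups with strong unit.

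For an affine form $h$ with integer coefficients, McNaughton's theorem gives an MV-term $[h\ge0]$ for the function $\max(0,\min(1,1+h))$. In any MV-chain, this term equals 1 exactly when $h\geq 0$.

### Models

A *model* is a probability space $(W,\mu)$ with a measurable function $\|p\|:W\to[0,1]$ for each variable $p$. Connectives act pointwise, and $\|P\varphi\|$ is the constant $\int\|\varphi\|\,d\mu$.

A formula *holds* in a model if it has value 1 at every world. We write $\gamma\models\varphi$ if $\varphi$ holds in every model in which $\gamma$ holds. A rule is *sound* if it preserves holding in each model. The axioms and rules of SFP are sound.

The real-valued, or *$\sigma$-simple*, SMV-algebras are those with $A$ semisimple and $\sigma(A)$ simple. By the Kroupa–Panti theorem [K, P], these are algebras of functions on which $\sigma$ is integration. Conversely, every model gives such an algebra. So the two semantics have the same valid formulas.

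### Prices

Call a list $P\psi_1,\dots,P\psi_m$ of distinct formulas *closed* if every subformula $P\psi$ of $\psi_j$ occurs before $P\psi_j$. Fix a closed list, and let $p_1,\dots,p_n$ include all variables under consideration.

Suppose that all subformulas of $\theta$ of the form $P\psi$ are listed. Replace each maximal such subformula $P\psi_j$ by $c_j$, and each remaining $p_i$ by $x_i$. This gives an MV-term $\hat\theta(x,c)$. Define the *gain vector*
$$g(x,c)=\big(\hat\psi_j(x,c)-c_j\big)_{j\le m}.$$
Call a price vector $c\in[0,1]^m$ *realizable* if $c_j=\|P\psi_j\|$ for all $j$ in some model. In that model, $\theta$ has value $\hat\theta(x,c)$ at any world where the variables have values $x$.

**Lemma 2.1.** *Suppose that a convex combination $\sum_i\lambda_i g(y_i,c)$ is zero, where $y_i\in[0,1]^n$. Then the model with worlds $y_i$ and masses $\lambda_i$ realizes $c$. Every realizable $c$ arises in this way from at most $m+1$ points.*

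*Proof.* The term $\hat\psi_j$ involves only $x,c_1,\dots,c_{j-1}$. Induction on $j$ therefore gives $\|P\psi_j\|=\sum_i\lambda_i\hat\psi_j(y_i,c)=c_j$.

Conversely, in a model realizing $c$, the gain vector has mean zero. So $0$ lies in the convex hull of the compact set $g([0,1]^n,c)$. Apply Carathéodory's theorem. ∎

Any $x$ can be added as a world of mass zero. Hence
$$\varphi\text{ is not valid}\iff \hat\varphi(x,c)<1\text{ for some }x\text{ and some realizable }c.\tag{1}$$
In a finite model, values depend continuously on the masses. So validity is unchanged if we allow only finite or countable models with all masses positive.

## 3. Incompleteness

For $a,b\in[0,1]$ we have $a\odot b\le ab\le a\wedge b$. Integrating gives, in every model,
$$\|P(\varphi\odot P\psi)\|\ \le\ \|P\varphi\|\cdot\|P\psi\|\ \le\ \|P(\varphi\wedge P\psi)\|.\tag{2}$$
Both are equalities if $\|\varphi\|$ is $\{0,1\}$-valued.

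Let $\Lambda=\mathbb R+\mathbb R\varepsilon$, ordered lexicographically so that $\varepsilon$ is a positive infinitesimal. Suppose that $\ell:\Lambda^k\to\Lambda$ is additive and positive, and that $\ell(u,\dots,u)=u$. Then $[0,1]_\Lambda^k$ is an SMV-algebra, where $\sigma(x)$ is the constant tuple with value $\ell(x)$. Equations (S1), (S2) and (S4) are immediate. Equation (S3) follows from
$$x\oplus y=x+\big(y\ominus(x\odot y)\big).\tag{3}$$

**Proof of Theorem A.** The formula is valid by (2). Define
$$\ell(a_1+b_1\varepsilon,\ a_2+b_2\varepsilon,\ a_3+b_3\varepsilon)=\frac{a_1+a_2}{2}+(b_1+a_3-a_1)\varepsilon .$$
This map is additive and sends $(u,u,u)$ to $u$. It is also positive. Indeed, if all three arguments are nonnegative, then either $a_1+a_2>0$, or $a_1=a_2=0$ and $b_1,a_3\ge0$.

In the resulting SMV-algebra take $p=(1,0,1)$ and $q=(0,0,1)$. Then $\sigma p=\frac12$ and $\sigma q=\varepsilon$. Therefore
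$$\sigma(p\odot\sigma q)=\ell(\varepsilon,0,\varepsilon)=\varepsilon,\qquad \sigma(q\wedge\sigma p)=\ell(0,0,\tfrac12)=\tfrac12\varepsilon .$$
The formula has value $1-\varepsilon/2$, so it is not provable. ∎

For Theorem B we use algebras that average the real and infinitesimal parts with different weights. For $a,b\in(0,1)$, let $A_{a,b}$ be $[0,1]_\Lambda^2$ with
$$\ell(u_1+v_1\varepsilon,\ u_2+v_2\varepsilon)=\big(au_1+(1-a)u_2\big)+\big(bv_1+(1-b)v_2\big)\varepsilon .$$
This map is positive, because on nonnegative arguments its real part vanishes only if $u_1=u_2=0$. Let $B_a=[0,1]^2$ be the algebra of the two-world probability space with masses $a$ and $1-a$.

**Lemma 3.1.** *If $a<b$, then some valid formula with two variables and depth two fails in $A_{a,b}$.*

*Proof.* Choose positive integers $k,l$ with $a<k/l<b$. By (2), the formula
$$[\,l\,Pp-k\ge0\,]\ \vee\ [\,k\,Pq-l\,P(p\odot Pq)\ge0\,]$$
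is valid. Take $p=(1,0)$ and $q=(\varepsilon,\varepsilon)$. Then $\sigma p=a$, $\sigma q=\varepsilon$ and $\sigma(p\odot\sigma q)=b\varepsilon$. Both disjuncts are constants smaller than 1. ∎

**Lemma 3.2.** *Let $a$ be transcendental. A universal first-order sentence $U$ that is true in $B_a$ is true in $A_{a,b}$ for all $b$ sufficiently close to $a$.*

*Proof.* Introduce an unknown for the value of each subterm of $U$ at each of the two worlds. Split into cases according to the linear piece used by each $\oplus$ and the order relations among the unknowns. This turns $\neg U$ into a finite disjunction of systems $\Sigma(z)$, which do not depend on $a$ or $b$. Each system consists of conditions
$$h(z)=0,\qquad h(z)>0,\qquad z_i=\ell(z_j,z_k),$$
where the $h$ are integer affine forms. The sentence $U$ fails in $A_{a,b}$ exactly when some system is solvable in $\Lambda$. It fails in $B_a$ exactly when some system is solvable in $\mathbb R$, with $\ell$ read as the mean with weights $a,1-a$.

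Write $z=u+v\varepsilon$. Then $h(z)=h(u)+h^0(v)\varepsilon$, where $h^0$ is the linear part of $h$. Split each condition $h(z)>0$ into the case $h(u)>0$ and the case $h(u)=0<h^0(v)$. Each $\Sigma$ becomes a finite disjunction of pairs of real systems
$$\Sigma'(u;a)\ \text{ and }\ \Sigma''(v;b),$$
and the two systems in a pair have no unknown in common.

By Tarski's theorem, the set of $b$ for which $\Sigma''(v;b)$ is solvable is a finite union of points and intervals with algebraic endpoints. Since $a$ is transcendental, it has a neighbourhood $J$ on which the solvability of each of these finitely many systems does not depend on $b$.

Suppose that $U$ fails in $A_{a,b}$ for some $b\in J$. Then, for some pair, there are solutions $u$ of $\Sigma'(u;a)$ and $v$ of $\Sigma''(v;a)$. For small real $\eta>0$, the vector $u+\eta v$ solves $\Sigma$ in $\mathbb R$. So $U$ fails in $B_a$. ∎

**Proof of Theorem B.** Fix a transcendental $a\in(0,1)$. Finitely many sound axioms and rules amount to finitely many quasi-identities true in $B_a$. By Lemma 3.2, they hold in some $A_{a,b}$ with $b>a$. Every formula they derive is then identically 1 in $A_{a,b}$. So they do not derive the formula of Lemma 3.1. The same argument excludes a finite equational basis. ∎

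## 4. What SFP proves

Fix a closed list. For a vector of *stakes* $s\in\mathbb R^m$, put
$$d_s(c)=\min_{y\in[0,1]^n}s\cdot g(y,c).$$
We call $s$ a *Dutch book against $c$* if $d_s(c)>0$.

By Lemma 2.1 and separation, $c$ is realizable if and only if there is no Dutch book against it. By continuity and scaling, it suffices to consider integer stakes. This is the de Finetti–Mundici criterion [M], applied to events that themselves depend on the prices.

**Lemma 4.1.** *One can compute maps $g_1,\dots,g_r:[0,1]^m\to\mathbb R^m$, whose coordinates are lattice combinations of rational affine forms, such that $d_s(c)=\min_i s\cdot g_i(c)$ for all $s$ and $c$.*

*Proof.* By induction on terms, compute a finite set of integer affine forms $h(y,c)$, including all $y_k$ and $1-y_k$, with the following property. The map $g$ is affine on each subset of the cube obtained by choosing a weak sign for every $h$.

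For fixed $c$, the sections of these subsets are polytopes covering $[0,1]^n$. So the minimum defining $d_s(c)$ is attained at a vertex of one of them. Such a vertex solves $n$ equations $h(y,c)=0$ whose $y$-parts are linearly independent.

Each of the finitely many choices of such equations defines a rational affine map $c\mapsto y$. Truncate its coordinates to $[0,1]$ and call the result $v_i$. Put $g_i(c)=g(v_i(c),c)$. ∎

Let $H$ be a totally ordered $\mathbb Q$-vector space with a constant $1>0$. By (T), for rational $s$ the minimum defining $d_s$ exists over $H$, and Lemma 4.1 holds there. Call $c\in[0,1]_H^m$ *$\mathbb Q$-coherent* if $d_s(c)\le0$ for all $s\in\mathbb Q^m$.

Given $\gamma$ and $\varphi$, take a closed list containing $P\gamma$ and all subformulas of $\varphi$ of the form $P\psi$. Write $c_\psi$ for the coordinate belonging to $P\psi$. The set of *potential counterexamples* is
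$$R=\{(x,c)\in[0,1]^{n+m}:\ \hat\gamma(x,c)=1,\ c_\gamma=1,\ \hat\varphi(x,c)<1\}.$$
Let $R(H)$ be the set defined by the same conditions over $H$. For provability without premises, take $\gamma=\top$.

**Theorem 4.2.** *The following are equivalent.*

- (a) $\gamma\vdash\varphi$.
- (b) *There is a finite set $D\subseteq\mathbb Z^m$ that contains a Dutch book against $c$ for every $(x,c)\in R$.*
- (c) *There are no $H$ and $(x,c)\in R(H)$ such that $c$ is $\mathbb Q$-coherent.*

*Proof.* **(c)⇒(b).** If (b) fails, then the conditions $(x,c)\in R$ and $d_s(c)\le0$, for $s\in\mathbb Z^m$, are finitely satisfiable in $\mathbb R$. By compactness they are simultaneously satisfiable in some $H$.

**(b)⇒(a).** Take a valuation in an SMV-algebra with $\gamma=1$. Let $x$ and $c$ be the values of the variables and of the listed formulas. Then $c\in K^m$, $c_\gamma=1$ and $Eg(x,c)=0$.

By Lemma 4.1, there is an integer $N\ge1$ such that $Nd_s$ is an $\ell$-group term in $c$ and 1 for each $s\in D$. By (T),
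$$Nd_s(c)\le N\,s\cdot g(x,c)\quad\text{in }G.$$
The left side belongs to $K$. Applying $E$ therefore gives $Nd_s(c)\le0$.

Condition (b) says that, over $\mathbb R$, the conditions
$$0\le x,c\le1,\qquad \hat\gamma(x,c)=c_\gamma=1,\qquad Nd_s(c)\le0\quad(s\in D)$$
imply $\hat\varphi(x,c)=1$. By (T), the same holds in $G$. So $\varphi$ has value 1.

**(a)⇒(c).** Suppose that $(x,c)\in R(H)$ with $c$ $\mathbb Q$-coherent, and that we have a derivation of $\varphi$ from $\gamma$. Passing to an elementary extension, assume that $H$ is $\aleph_1$-saturated. Add the variables of the derivation to $p_1,\dots,p_n$, extending $x$ arbitrarily.

We first extend the closed list to cover the whole derivation, keeping $c$ $\mathbb Q$-coherent. This is the one-step Hahn–Banach argument. To append $P\psi$, put $h(y)=\hat\psi(y,c)$. For $s\in\mathbb Q^m$ let
$$\alpha_s=\min_y\big(h(y)+s\cdot g(y,c)\big),\qquad \beta_s=\max_y\big(h(y)+s\cdot g(y,c)\big).$$
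These extrema over $[0,1]_H^n$ exist by (T).

For any $s,s'$, coherence gives a point $y$ with $(s-s')\cdot g(y,c)\le0$. Hence $\alpha_s\le\beta_{s'}$. By saturation, some $c'\in H$ satisfies $\alpha_s\le c'\le\beta_s$ for all $s$. Taking $s=0$ shows that $0\le c'\le1$.

Give $P\psi$ the price $c'$. The minimum gains of the stakes $(s,1)$ and $(s,-1)$ are $\alpha_s-c'$ and $c'-\beta_{-s}$. Both are at most 0, and stakes $(s,0)$ are covered by the coherence of $c$. By scaling, $(c,c')$ is $\mathbb Q$-coherent.

Now let $c$ denote the fully extended vector. For rational $s_j$ and $b\in H$, coherence gives
$$\sum_j s_j\hat\psi_j(y,c)\ge b\ \text{ for all }y\quad\Longrightarrow\quad\sum_j s_jc_j\ge b.\tag{4}$$
Applying this with both signs gives the same implication for equalities.

We claim that for each line $\theta$ of the derivation there is $k\in\mathbb N$ such that
$$1-\hat\theta(y,c)\le k\,\big(1-\hat\gamma(y,c)\big)\quad\text{for all }y\in[0,1]_H^n.\tag{5}$$
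For the premise take $k=1$, and for Łukasiewicz axioms take $k=0$. For the instances of (S1)–(S4) in the derivation, (3) and (4) give
$$c_\top=1,\quad c_{\neg\psi}+c_\psi=1,\quad c_{\psi\oplus\chi}=c_\psi+c_{\chi\ominus(\psi\odot\chi)},\quad c_{P\psi\oplus P\chi}=c_\psi\oplus c_\chi .$$
So $k=0$ works for these too.

For modus ponens, add the two constants, using $1-v\le(1-u)+(1-(u\to v))$. For necessitation, (4) and (5) give $1-c_\theta\le k(1-c_\gamma)=0$. This proves the claim.

Taking $\theta=\varphi$ and $y=x$ in (5) gives $\hat\varphi(x,c)=1$, a contradiction. ∎

**Corollary 4.3.**

1. *Suppose that a closed set $Z\subseteq[0,1]^{n+m}$ contains $\{\hat\varphi<1\}$ and contains no $(x,c)$ with $c$ realizable. Then $\vdash\varphi$.*
2. *Every valid formula of depth at most one is provable in SFP.*

*Proof.* For the first claim, the open sets $\{d_s>0\}$ with $s\in\mathbb Z^m$ cover the compact set $Z$. Take a finite subcover.

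For the second, the terms $\hat\psi_j$ do not involve $c$ at depth one. So the realizable vectors form a rational polytope. It is defined by finitely many inequalities $s\cdot c\ge\min_y\sum_j s_j\hat\psi_j(y)$ with $s$ integral. By (1), these vectors $s$ satisfy Theorem 4.2(b). ∎

## 5. Decidability

Condition (c) of Theorem 4.2 quantifies over *rational* stakes, so Tarski's theorem does not decide it directly. The next lemma handles this quantifier.

Here "definable" means definable without parameters in the real ordered field. Definable sets are given by formulas, and $\dim\emptyset=-1$.

**Lemma 5.1.** *Let $S\subseteq\mathbb R^N$ be definable. Let $L_\kappa(z),M_\kappa(z)$ be finitely many pairs of matrices over $\mathbb Q[z]$, each with $m$ columns. Call $z$ good if none of the systems*
$$L_\kappa(z)s=0,\qquad M_\kappa(z)s>0\ \text{ (in every coordinate)}$$
*has a solution $s\in\mathbb Q^m$. From these data one can decide whether $S$ contains a good point.*

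*Proof.* We use recursion on $\dim S$. The empty set contains no good point.

Call a nonempty semialgebraic set $Z$ *pure* if, for every $\kappa$ and every $s\in\mathbb R^m$, the set $\{z\in Z:L_\kappa(z)s=0\}$ either equals $Z$ or has smaller dimension. A semialgebraic set has dimension at least $e$ exactly when some coordinate projection of it to $\mathbb R^e$ has nonempty interior. So purity is a first-order property, and it is decidable for definable sets.

The set $S$ is a finite union of connected semialgebraic analytic submanifolds [BCR, Prop. 2.9.10]. Each of these is pure, by the identity theorem for analytic functions. Being a decomposition of $S$ into pure sets is a first-order condition on the parameters of the defining formulas. So the parameters may be taken algebraic, and the pieces are then definable. We can therefore find such a decomposition by exhaustive search. It remains to treat one pure definable piece $Z$.

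Put
$$V_\kappa=\{s\in\mathbb Q^m: L_\kappa(z)s=0\text{ for all }z\in Z\}.$$
A basis of $V_\kappa$ is computable. Indeed, the corresponding real subspace is definable, so we can compute linear equations for it with real algebraic coefficients. Expanding these coefficients in a $\mathbb Q$-basis of the number field they generate gives rational equations for $V_\kappa$.

Now form the definable set
$$Z'=\{z\in Z:\text{ there are no }\kappa\text{ and }s\in\operatorname{span}_{\mathbb R}V_\kappa\text{ with }M_\kappa(z)s>0\}.$$
Every good point of $Z$ lies in $Z'$, because $V_\kappa$ is dense in its real span. If $\dim Z'<\dim Z$, we recurse on $Z'$.

Suppose instead that $\dim Z'=\dim Z=e$. A point of $Z'$ that is not good satisfies $L_\kappa(z)s=0$ for some $\kappa$ and some $s\in\mathbb Q^m\setminus V_\kappa$. By purity, such points lie in countably many semialgebraic sets of dimension less than $e$. These sets cannot cover $Z'$: their coordinate projections to $\mathbb R^e$ are null, whereas some such projection of $Z'$ has interior. So $Z$ contains a good point, and we answer yes. ∎

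**Proof of Theorem C.** By Theorem 4.2, $\gamma\nvdash\varphi$ exactly when some $R(H)$ contains a point $(x,c)$ with $c$ $\mathbb Q$-coherent.

By Lemma 4.1, we may replace $H$ by the $\mathbb Q$-span of $1,x,c$. This space has dimension at most $d=n+m+1$. By Hahn's embedding theorem, it embeds in $\mathbb R^d$ with the lexicographic order. Thus we may take $H=\mathbb R^d_{\rm lex}$, with some positive vector $u$ as the constant 1.

Let $S$ be the set of real tuples $z=(u,x,c,w_1,\dots,w_r)$ such that $u>0$ and, in $(\mathbb R^d_{\rm lex},u)$,
$$(x,c)\in R(H)\quad\text{and}\quad w_i=g_i(c)\ \text{ for all }i.$$
This set is definable, and a formula for it can be computed.

A rational vector $s$ is a Dutch book against $c$ exactly when every $s\cdot w_i\in\mathbb R^d$ is lexicographically positive. Equivalently, there is a map $\kappa:\{1,\dots,r\}\to\{1,\dots,d\}$ such that, for each $i$, coordinate $\kappa(i)$ of $s\cdot w_i$ is positive and all earlier coordinates vanish.

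For each $\kappa$ this is a system $L_\kappa(z)s=0$, $M_\kappa(z)s>0$. So $\gamma\nvdash\varphi$ if and only if $S$ contains a good point. Apply Lemma 5.1. ∎

## 6. A finite complete calculus

Add a binary connective $*$, interpreted by
$$\|\varphi*\psi\|(w)=\|P\varphi\|\cdot\|\psi\|(w).$$
The calculus SFP$^*$ has the axioms and rules of SFP for the extended language, together with the following:

- (M1) $\top*\psi\leftrightarrow\psi$
- (M2) $\varphi*\top\leftrightarrow P\varphi$
- (M3) $\varphi*(\psi\ominus\chi)\leftrightarrow(\varphi*\psi)\ominus(\varphi*\chi)$
- (M4) $(P\varphi\ominus P\psi)*\chi\leftrightarrow(\varphi*\chi)\ominus(\psi*\chi)$
- (M5) $(\varphi*\psi)*\chi\leftrightarrow\varphi*(\psi*\chi)$
- (M6) $P(\varphi*\psi)\leftrightarrow\varphi*P\psi$
- (M7) $\varphi*P\psi\leftrightarrow\psi*P\varphi$
- (M8) $(\varphi*\psi)\to(P\varphi\wedge\psi)$
- (Z) From $\neg(\varphi*\psi)$ infer $\neg(P\varphi\wedge\psi)$.

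Rule (Z) is modelled on the rule that excludes nilpotents in product Łukasiewicz logic [HC].

The notation of §2 extends as follows. A closed list must contain $P\psi$ before $P\psi_j$ whenever $P\psi$ or some $\psi*\chi$ is a subformula of $\psi_j$. We set $\widehat{\psi*\chi}=c_\psi\cdot\hat\chi$. Lemma 2.1 and (1) then hold with the same proofs.

**Proof of Theorem D.** Soundness is checked directly.

In SFP, $\varphi\to\psi$ yields $P\varphi\to P\psi$, and hence $\neg P(P\varphi\ominus P\psi)$. By (M8) and (M4), it then yields $\varphi*\chi\to\psi*\chi$. By (M8) and (M3), it also yields $\chi*\varphi\to\chi*\psi$. So provable equivalence over any set of premises is a congruence, and SFP$^*$ is algebraizable by the usual Lindenbaum construction.

Suppose that $\varphi$ is not derivable from $\gamma$. Let $A=[0,1]_G$ be the Lindenbaum algebra of $\gamma$, with $E:G\to K$ as in §2. In $A$ we have $\gamma=1$ and $\varphi\ne1$. We construct a finite countermodel in three steps.

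*Step 1: $G$ is a $K$-module.* By (M8), $0*y=x*0=0$. Then (M4) gives $x*y=\sigma(x)*y$.

By (M3) and (M4), the map $*:\sigma(A)\times A\to A$ preserves $\ominus$ in each argument. A map preserving $\ominus$ is monotone. It is then also additive, since $(x+y)\ominus y=x$ whenever $x+y\le 1$. Extending in one argument at a time gives a biadditive map $K\times G\to G$, written $(a,f)\mapsto af$, with $K^+G^+\subseteq G^+$.

By (M6), $K$ is closed under this product and $E(af)=aE(f)$. By (M1), (M2), (M5) and (M7), $K$ is a commutative ring with identity 1, and $G$ is a $K$-module.

Let $a\in K^+$ be a sum of $N$ elements of $\sigma(A)$. By (M8),
$$0\le af\le Nf\qquad(f\in G^+).\tag{6}$$
So every $\ell$-ideal of $G$ is a submodule. Also, multiplication by $a$ preserves disjointness, and is therefore a lattice homomorphism. Finally,
$$af=0\ \Longrightarrow\ a\wedge f=0\qquad(a\in K^+,\ f\in G^+).\tag{7}$$
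Indeed, $af=0$ gives $(a\wedge1)(f\wedge1)=0$. Rule (Z) then gives $a\wedge f\wedge1=0$, and 1 is a strong unit.

*Step 2: passage to an ordered field.* We use two standard facts about abelian $\ell$-groups [BKW]. The minimal prime $\ell$-ideals have intersection zero. If $\mathfrak q$ is one of them and $f\in\mathfrak q^+$, then $f\wedge y=0$ for some $y\in G^+\setminus\mathfrak q$.

Choose a minimal prime $\mathfrak q$ with $1-\varphi\notin\mathfrak q$. We claim that
$$af\in\mathfrak q\ \Longrightarrow\ a\in\mathfrak q\ \text{ or }\ f\in\mathfrak q\qquad(a\in K^+,\ f\in G^+).\tag{8}$$
Choose $y\in G^+\setminus\mathfrak q$ disjoint from $af$. By (6), $0\le a(y\wedge f)\le Ny\wedge af=0$. By (7), $a\wedge y\wedge f=0$. Since $\mathfrak q$ is prime, (8) follows.

Put $\mathfrak p=K\cap\mathfrak q$. By (8), $K/\mathfrak p$ is a totally ordered integral domain. Let $F$ be its ordered field of fractions. Define
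$$I=\{f\in G:\ a|f|\le b\text{ for some }a\in K^+\setminus\mathfrak p\text{ and }b\in\mathfrak p\}.$$
Since $K^+\setminus\mathfrak p$ is closed under products, $I$ is an $\ell$-ideal. It has the following properties.

- $I\subseteq\mathfrak q$, by (8). Hence $I\cap K=\mathfrak p$.
- $\mathfrak pG\subseteq I$. Indeed, $0\le f\le N\cdot1$ and $b\in\mathfrak p^+$ give $0\le bf\le Nb$.
- $E(I)\subseteq\mathfrak p$. Indeed, $a|f|\le b$ gives $aE|f|\le b$.
- If $a\in K^+\setminus\mathfrak p$ and $af\in I$, then $f\in I$.

Thus $G/I$ is a torsion-free module over $K/\mathfrak p$, and strictly positive scalars act on it as injective lattice homomorphisms.

Let $V$ be its module of fractions. For $a>0$, declare $f/a\ge0$ exactly when $f\ge0$. Then $V$ is an $F$-vector lattice containing $G/I$ as an $\ell$-subgroup. Every element of $V$ is bounded by a scalar multiple of 1. The map $E$ induces a positive $F$-linear functional $\bar E:V\to F$ with $\bar E(1)=1$.

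*Step 3: a finite real model.* Take a closed list containing $P\gamma$ and $P\varphi$. Let $x\in V^n$ and $c\in F^m$ be the images of the variables and of the listed formulas.

With $c$ fixed, each $\hat\theta(\cdot,c)$ is a term of $F$-vector lattices with the constant 1. Its value at $x$ is the image of $\theta$ in $V$. Since $1-\varphi\notin I$, we have
$$\hat\gamma(x,c)=1,\qquad\hat\varphi(x,c)\ne1,\qquad\bar Eg(x,c)=0.$$

Let $Y=\{y\in[0,1]_F^n:\hat\gamma(y,c)=1\}$. By (T), there is $y_0\in Y$ with $\hat\varphi(y_0,c)<1$. The set $Y$ is a finite union of polytopes over $F$, on each of which $g(\cdot,c)$ is affine. Let $y_1,\dots,y_k$ be their vertices.

Suppose that 0 is not a convex combination over $F$ of the vectors $g(y_i,c)$, $1\le i\le k$. Farkas' lemma holds over every ordered field, so there is $s\in F^m$ with $s\cdot g(y_i,c)\ge1$ for all these $i$. The inequality then holds on all of $Y$. By (T), $s\cdot g(x,c)\ge1$ in $V$. Applying $\bar E$ gives $0\ge1$, a contradiction.

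So over $F$ there are $c,y_0,\dots,y_k$ with coordinates in $[0,1]$, and convex weights $\lambda_1,\dots,\lambda_k$, such that
$$\hat\gamma(y_i,c)=1\ \ (0\le i\le k),\qquad\hat\varphi(y_0,c)<1,\qquad\sum_{i=1}^k\lambda_ig(y_i,c)=0.$$
This is an existential sentence about ordered fields, without parameters. It holds in the real closure of $F$, and hence in $\mathbb R$.

Take a real solution and give $y_0$ mass zero. By Lemma 2.1, we obtain a finite model in which $\gamma$ holds and $\varphi$ does not. ∎

In particular, the valid formulas of the original language are exactly the $*$-free theorems of SFP$^*$.

## 7. Complexity

**Proof of Theorem E.** By Lemma 2.1 and (1), non-validity is expressed by an existential sentence over $\mathbb R$ involving at most $m+2$ worlds. With one unknown for each subformula at each world, the sentence has polynomial size. So validity is in $\forall\mathbb R$.

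For hardness we use the problem ETR-INV, which is $\exists\mathbb R$-complete [AAM]. It asks whether a system of equations of the forms $x_i=1$, $x_i+x_j=x_k$ and $x_ix_j=1$ has a solution in $[\frac12,2]^n$.

Put $z_i=x_i/2$. An instance becomes a system $f_\nu(z)\le0$ on $[0,1]^n$, where each $f_\nu$ is one of
$$1-4z_i,\qquad\pm(2z_i-1),\qquad\pm(z_i+z_j-z_k),\qquad\pm(4z_iz_j-1).$$
Let $\delta^*$ be the minimum of $\delta$ on the compact connected set
$$\{(z,\delta)\in[0,1]^n\times[0,3]:f_\nu(z)\le\delta\text{ for all }\nu\}.$$
The instance is solvable exactly when $\delta^*=0$.

We use [JPT, Theorem 1]. Consider a compact component of a set defined by $M$ weak polynomial inequalities in $N\ge2$ variables, and a polynomial objective function. Suppose that all these polynomials have degree at most 2 and integer coefficients of absolute value at most 4. Then a nonzero minimum has absolute value at least
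$$\big(2^{4+N/2}(2N+2M)\big)^{-N4^N}.$$
We can therefore compute an integer $L$, polynomially bounded in the size of the instance, such that $\delta^*=0$ or $\delta^*>2^{-2^L}$.

Convert each $f_\nu$ into an integer affine expression $F_\nu$ in formulas of the form $P\psi$. In the linear cases, replace $z_i$ by $Pp_i$. In the quadratic cases, use
$$4z_iz_j-1\ \mapsto\ 4P(p_i\wedge Pp_j)-1,\qquad 1-4z_iz_j\ \mapsto\ 1-4P(p_i\odot Pp_j).$$
In any model, put $z_i=\|Pp_i\|$. By (2), $f_\nu(z)\le F_\nu$, with equality if the $p_i$ are $\{0,1\}$-valued.

We produce a very small positive number by the standard device of repeated squaring (cf. [SS]). With new variables $q_0,\dots,q_L$, consider the system
$$2Pq_0<1,\qquad Pq_{l+1}<P(q_l\odot Pq_l)\ \ (l<L),\qquad F_\nu<Pq_L\ \ (\text{all }\nu).\tag{9}$$
Write each inequality as $h<0$, and let $\Phi$ be the disjunction of the formulas $[h\ge0]$. Each disjunct has a bounded number of connectives, so $\Phi$ is computable in polynomial time. It has depth two, and its value is less than 1 exactly when (9) holds.

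*Suppose that the instance has a solution $z$.* On $[0,1]$ with Lebesgue measure, let $p_i$ be the indicator of a set of measure $z_i$. Let $q_l$ be the indicator of a set of measure $\eta_l$, where $\eta_0=\frac14$ and $\eta_{l+1}=\eta_l^2/2$. Then (9) holds, so $\Phi$ is not valid.

*Suppose that the instance has no solution.* Then no model satisfies even the non-strict version of (9). In such a model, (2) would give $\|Pq_L\|\le2^{-2^L}$, and hence $\delta^*\le2^{-2^L}$. The non-strict version of (9) defines a closed set containing $\{\hat\Phi<1\}$. So $\vdash\Phi$ by the first part of Corollary 4.3.

Thus, for any set $T$ of valid formulas containing the theorems of SFP, we have $\Phi\in T$ exactly when the instance is unsolvable. ∎

The exact complexity of SFP itself remains open. Theorems C and E show that it is decidable and $\forall\mathbb R$-hard, so it is not in coNP unless $\mathrm{NP}=\exists\mathbb R$.
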